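# Indivisible Mixed Manna with Many Agents: MMS Is Tractable, MMS+PO Is Not

Claude

*Autonomous unpublished manuscript*

## Abstract

Kulkarni, Mehta and Taki asked whether a polynomial-time approximation scheme (PTAS) can find an allocation of indivisible items that is nearly Pareto optimal (PO) and nearly attains the best possible maximin share (MMS) ratio. They gave one for constantly many agents. We show that for an arbitrary number of agents the answer is no, already for goods alone and for chores alone, and that Pareto optimality is the obstacle.

First, there are constants $\epsilon,\gamma>0$ such that finding a $(1-\epsilon)$-MMS and $\gamma$-PO allocation of goods, or of chores, is NP-hard. For a mixed manna, finding an $\alpha$-MMS and $\gamma$-PO allocation is NP-hard for every $\alpha>0$. These results hold even when all values are bounded integers and an exact MMS allocation is part of the input.

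Second, without Pareto optimality the same class is exactly solvable. For every $K$, every mixed manna with integer values in $[-K,K]$ and sufficiently many agents has an exact MMS allocation, and one can be found in polynomial time. The required number of agents does not depend on the number of items or on how closely goods and chores cancel.

## 1 Introduction

Suppose $m$ indivisible items must be divided among $n$ agents with additive valuations. In a *mixed manna*, each agent may value each item positively or negatively. An agent's maximin share [Bud11] is the largest value she can secure by splitting the items into $n$ bundles and keeping the worst. An allocation is Pareto optimal if no reallocation helps someone without hurting anyone.

MMS allocations of goods need not exist [KPW18], so one settles for a fraction $\alpha$ of each share. For a mixed manna, Kulkarni, Mehta and Taki [KMT21] showed that even this can fail for every $\alpha>0$. They therefore asked for the best $\alpha$ that the given instance admits, together with efficiency.

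**Question** ([KMT21]). *For fixed $\epsilon,\gamma>0$, can an $(\alpha-\epsilon)$-MMS and $\gamma$-PO allocation be found in polynomial time, where $\alpha$ is the best attainable ratio?*

They answered yes under two conditions: (i) $n$ is constant, and (ii) no agent's goods and chores nearly cancel in total. They also proved hardness when either condition is dropped. That hardness comes from computing the shares of a mixed manna. It does not involve PO, and it does not apply to goods alone or chores alone.

For goods and for chores, the fairness half of the question was settled recently. Lin, Liu, Tao, Wu and Zhang [LLTWZ26] compute $(1-\epsilon)$-MMS allocations for all sufficiently large $n$, and Feige and Grinberg [FG26a] independently proved that such allocations of goods exist. Combined with [KMT21] for small $n$, this gives a PTAS for the best $\alpha$. These results leave open whether PO can be added, and what happens for a mixed manna with many agents.

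**Our Contribution.** Call an instance *$K$-bounded* if every item value is an integer in $[-K,K]$. Our first result answers the Question negatively.

**Theorem 1.1.** *There are constants $K$ and $\epsilon,\gamma>0$ such that each of the following tasks is NP-hard on $K$-bounded instances.*

- *(a) Find a $(1-\epsilon)$-MMS and $\gamma$-PO allocation of goods.*
- *(b) Find a $(1-\epsilon)$-MMS and $\gamma$-PO allocation of chores.*
- *(c) For any $\alpha\in(0,1]$, find an $\alpha$-MMS and $\gamma$-PO allocation of a mixed manna.*

*This holds even if the instance satisfies condition (ii) and an exact MMS allocation is given.*

A PO allocation is $\gamma$-PO, so the theorem also covers exact PO. Our second result shows that fairness alone is easy on the same class.

**Theorem 1.2.** *For every $K$ there is an $n_0(K)$ such that every $K$-bounded mixed manna with $n\ge n_0(K)$ agents has an MMS allocation. For fixed $K$, one can be computed in polynomial time.*

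**Corollary 1.3.** *Fix $K$. For $K$-bounded instances with any number of agents, one can in polynomial time compute an $\alpha$-MMS allocation for the best possible $\alpha\in(0,1]$, or report that none exists.*

Thus, for ratings on a fixed scale, both conditions of [KMT21] can be dropped if only fairness is required. Condition (i) cannot be dropped once PO is required too. For unbounded values, merely deciding whether an MMS allocation of goods exists is $\Delta_2^P$-complete [GS26].

Theorem 1.2 uses the theorem of [LLTWZ26] as a subroutine, and is stronger in two respects on its domain. It allows values of both signs. It is also exact for every $m$, whereas a $(1-\epsilon)$ guarantee can lose arbitrarily many items when $m\gg n$.

*What we do not prove.* The constants in Theorem 1.1 are small. We do not decide whether some smaller constant fraction of the MMS can be combined with PO in polynomial time for goods. For real values, Theorem 1.2 gives an MMS allocation only after rounding (Corollary 4.8).

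**Challenges.** Hardness for MMS+PO cannot come from non-existence, since Pareto improvements preserve MMS guarantees. An algorithm may also choose any fair point on the Pareto frontier, for example by giving all the surplus to one agent. We must therefore make *every* such point reveal the solution of a hard problem. We do so with a hidden allocation that can reproduce any fair vector of utilities.

For Theorem 1.2, the difficulty is that the number of items per agent is unbounded. Different agents may distinguish between items at entirely different places in the ranking, so no large part of the ranking need be irrelevant to everyone. We show that an agent who cares about an unpopular place can be satisfied by swaps that cost the others nothing. All the remaining agents care about only boundedly many places.

**Organization.** Section 2 gives the definitions. Section 3 proves Theorem 1.1, and Section 4 proves Theorem 1.2 and its corollaries. Appendix A contains one deferred proof, and Appendix B discusses related work.

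## 2 Problem Definition and Notations

An instance consists of a set $\mathcal N$ of $n$ agents, a set $\mathcal M$ of $m$ items, and additive valuations $v_i:2^{\mathcal M}\to\mathbb R$. An *allocation* $A=(A_1,\dots,A_n)$ is a partition of all the items, in which empty bundles are allowed. The maximin share of agent $i$ is
$$\mathsf{MMS}_i=\max_{A}\ \min_{j}\ v_i(A_j),$$
and it satisfies $\mathsf{MMS}_i\le v_i(\mathcal M)/n$. The next two definitions follow [KMT21].

**Definition 2.1** ($\alpha$-MMS). For $\alpha\in(0,1]$, an allocation $A$ is *$\alpha$-MMS* if $v_i(A_i)\ge\min\{\alpha\,\mathsf{MMS}_i,\ \mathsf{MMS}_i/\alpha\}$ for all $i$. It is an *MMS allocation* if this holds with $\alpha=1$.

**Definition 2.2** ($\gamma$-PO). An allocation $B$ *$\gamma$-dominates* $A$ if, for every agent $i$,

- $v_i(B_i)\ge(1+\gamma)v_i(A_i)$ when $v_i(A_i)\ge0$, and
- $v_i(B_i)\ge v_i(A_i)/(1+\gamma)$ when $v_i(A_i)<0$,

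and at least one of these inequalities is strict. An allocation is *$\gamma$-PO* if no allocation $\gamma$-dominates it, and *PO* if it is $0$-PO.

Let $v_i^+$ and $v_i^-$ be agent $i$'s total absolute values for her goods and for her chores. Condition (ii) requires $|v_i(\mathcal M)|\ge\tau\min\{v_i^+,v_i^-\}$ for all $i$, where $\tau>0$ is a constant.

We use two external results.

**Theorem 2.3** (Petrank [Pet94]). *There is a constant $\eta>0$ for which the following problem is NP-hard. We are given three disjoint sets of $q$ elements each, and a family of triples with one element from each set. Every element lies in at least one and at most three triples. We must distinguish the case in which $q$ pairwise disjoint triples exist from the case in which at most $(1-\eta)q$ do.*

**Theorem 2.4** (Lin, Liu, Tao, Wu and Zhang [LLTWZ26]). *For every fixed $\epsilon\in(0,1)$, all sufficiently large $n$, and any number of goods with non-negative additive valuations, a $(1-\epsilon)$-MMS allocation can be computed in polynomial time.*

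## 3 Hardness of Approximating MMS+PO

**High-level Approach.** We create one agent per triple. The agents have almost identical valuations, except that each earns a bonus on the elements of her own triple. There are also many small *coins*, which can transfer utility.

If a perfect matching exists, one allocation collects every bonus, and its coins can be distributed to match any fair vector of utilities. So a nearly efficient fair allocation must collect nearly every bonus. Fairness in turn forces the elements to be handed out three at a time. Together these facts yield a large matching.

### 3.1 The instances

Take an instance of Theorem 2.3 with $p$ triples, so that $q\le p\le3q$. Set
$$\Lambda=\lceil 100/\eta\rceil,\qquad f=\Lambda^2,\qquad c=\Lambda^3,\qquad T=3c+f,$$
$$K=T,\qquad \epsilon=\frac1{T+2},\qquad \gamma=\frac1{T+3\Lambda}.$$
We may assume $q>3\Lambda$, since smaller instances can be solved by brute force. An element is *own* for an agent if it lies in her triple, and *foreign* otherwise.

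*Goods.* There are $n=p$ agents, one per triple. The items are:

- $p-q$ *blocks*, each worth $3c$ to everyone;
- the $3q$ *elements*, each worth $c+\Lambda$ to an agent if it is her own and $c$ if it is foreign;
- $fp$ *coins*, each worth $1$ to everyone.

*Mixed manna.* Take the goods instance and add $p$ *debts*, each worth $-(T-1)$ to everyone.

*Chores.* Let $s=\lceil 3q/\Lambda\rceil$, so that $s\le 4q/\Lambda$. There are $n=p+s\le4q$ agents: one per triple, and $s$ agents for whom every element is foreign. We write costs for negated values. The items are:

- $p-q$ blocks, each of cost $3c$;
- the $3q$ elements, each of cost $c-\Lambda$ if own and $c$ if foreign;
- $fp+Ts$ coins, each of cost $1$.

All three instances are $K$-bounded. Condition (ii) is trivial for goods and for chores. In the mixed instance $v_i(\mathcal M)=n+3\Lambda$ and $v_i^-=(T-1)n$, so it holds with $\tau=1/T$.

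**Lemma 3.1.** *Every agent's maximin share is $T$ in the goods instance, $1$ in the mixed instance, and $-T$ in the chores instance. In each case an MMS allocation can be written down in polynomial time.*

*Proof.* Split the elements arbitrarily into $q$ groups of three. Together with the blocks, this gives $p$ packages. Add $f$ coins to each package. In the mixed instance also add one debt to each package, and in the chores instance form $s$ further bundles of $T$ coins each.

Every agent values each of these $n$ bundles at least $T$, $1$ and $-T$, respectively. Her total value exceeds $n$ times this number by at most $3\Lambda<n$. As values are integers, no partition does better. Any assignment of these bundles is therefore an MMS allocation. ∎

By integrality and the choice of $\epsilon$, a $(1-\epsilon)$-MMS allocation of the goods or chores instance is an MMS allocation. Likewise, an $\alpha$-MMS allocation of the mixed instance gives everyone positive value, so it is an MMS allocation for any $\alpha>0$.

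For the rest of this section, assume that a perfect matching exists, and let $A$ be an MMS and $\gamma$-PO allocation. Let $\varphi$ be the number of elements that are foreign to their holder in $A$. Call an agent *complete* if she holds all three of her own elements. The triples of the complete agents are pairwise disjoint.

### 3.2 Goods and mixed manna

**Lemma 3.2.** *In the goods instance and in the mixed instance, $\varphi<6q/\Lambda$.*

*Proof.* Let $u_i=v_i(A_i)$, and let $\mu\in\{T,1\}$ be the common maximin share. Then $u_i\ge\mu>0$ for all $i$, and
$$\sum_i u_i=\mu n+\Lambda(3q-\varphi)\le(T+3\Lambda)n .$$
Define integer targets $t_i=\lfloor(1+\gamma)u_i\rfloor+1$. By the choice of $\gamma$, we have $\sum_it_i\le\sum_iu_i+2n$.

Give each agent of the perfect matching her own triple, and give every other agent a block. In the mixed instance, also give everyone a debt. Each agent now has value at most $\mu-f+3\Lambda\le\mu\le t_i$. Once all coins are added, the total value is $\mu n+3\Lambda q$, however they are distributed.

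If $\Lambda\varphi\ge2n$, this total is at least $\sum_it_i$. The coins can then bring every agent to her target, and the resulting allocation $\gamma$-dominates $A$. Hence $\varphi<2n/\Lambda\le6q/\Lambda$. ∎

**Lemma 3.3.** *In the goods instance and in the mixed instance, more than $(1-\eta)q$ agents are complete.*

*Proof.* Suppose agent $i$ holds $b_i$ blocks, $e_i\le3$ own elements, $\varphi_i$ foreign elements and $z_i$ coins. In the mixed instance, let $x_i$ be her number of debts. In the goods instance, put $x_i=1$. Let $d_i=x_i-b_i$, so that $\sum_id_i=q$.

In the goods instance $u_i\ge T>3c$. In the mixed instance $u_i>0$, and each debt costs at least $3c$. In both cases,
$$c\,(e_i+\varphi_i-3d_i)+3\Lambda+z_i>0 .$$
Thus the shortfall $g_i=\max\{0,\ 3d_i-e_i-\varphi_i\}$ satisfies $c\,g_i<3\Lambda+z_i$. Summing over agents gives
$$\sum_ig_i\le\frac{(3\Lambda+f)n}{c}\le\frac{6q}{\Lambda}.$$

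Consider an agent with $d_i\ge1$. Unless $d_i=1$ and $e_i=3$, we have
$$\varphi_i+g_i\ge3d_i-e_i\ge d_i .$$
Therefore
$$q=\sum_id_i\le\#\{\text{complete agents}\}+\varphi+\sum_ig_i .$$
By Lemma 3.2, at least $q-12q/\Lambda>(1-\eta)q$ agents are complete. ∎

### 3.3 Chores

With chores, an algorithm could try to block $\gamma$-domination by giving a few agents very cheap bundles. The $s$ bundles made only of coins let us improve these agents too.

**Lemma 3.4.** *In the chores instance, more than $(1-\eta)q$ agents are complete.*

*Proof.* Let $w_i\le T$ be agent $i$'s cost in $A$. Then
$$\sum_i(T-w_i)=\Lambda(3q-\varphi)\le3\Lambda q ,$$
and every term on the left is non-negative. So at most $3\Lambda q/f\le s$ agents have $w_i\le3c$. Choose a set $E$ of exactly $s$ agents that contains all of them.

Define targets $t_i=\max\{w_i-1,0\}$. Since $\gamma T<1$, we have $t_i<w_i/(1+\gamma)$ whenever $w_i>0$. Hence any allocation in which each agent $i$ has cost at most $t_i$ would $\gamma$-dominate $A$. Note that $t_i\ge3c$ for $i\notin E$.

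Give each of the $p$ agents outside $E$ one package, where a package is a block or a triple of the perfect matching. Whenever a matched triple belongs to an agent outside $E$, give it to her. This happens for at least $q-s$ triples. So far nobody exceeds her target.

Once all coins are added, the total cost is at most $Tn-3\Lambda(q-s)$. On the other hand,
$$\sum_it_i\ge Tn-\Lambda(3q-\varphi)-n .$$
If $\Lambda\varphi\ge n+3\Lambda s$, all the coins fit within the targets, contradicting that $A$ is $\gamma$-PO. Hence
$$\varphi<n/\Lambda+3s\le16q/\Lambda .$$

In $A$, nobody holds a block together with another block or an element, since that would cost at least $4c-\Lambda>T$. So exactly $q+s$ agents hold no block, and they hold all the elements. Of these elements, $3q-\varphi$ are own, and an agent who is not complete holds at most two own elements. The number of complete agents is therefore at least
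$$3q-\varphi-2(q+s)\ \ge\ q-24q/\Lambda\ >\ (1-\eta)q .\qquad∎$$

*Proof of Theorem 1.1.* Each instance has an MMS allocation by Lemma 3.1. Repeated Pareto improvements turn it into an MMS and PO allocation, so the requested output always exists.

Run the supposed algorithm and count the complete agents. If there is a perfect matching, the count exceeds $(1-\eta)q$ by Lemmas 3.3 and 3.4. If every matching has size at most $(1-\eta)q$, the count cannot exceed this number. This decides the problem of Theorem 2.3. ∎

## 4 Finding MMS Allocations When There Are Many Agents

Fix $K\ge1$, and define the constants
$$D=2K,\qquad G=(4K+1)(2K+2),\qquad W=D+1+G .$$

**Pre-processing.** Add $m(n-1)$ items that are worth zero to everyone, so that there are $Rn$ items with $R=m$. The shares do not change, and every agent now has an MMS partition into bundles of equal size.

Next apply the ordering reduction of Bouveret and Lemaître [BL16]. Replace the items by positions $1,\dots,Rn$, where $v_i(b)$ is agent $i$'s $b$-th largest item value. An allocation of positions converts back as follows. For $b=1,2,\dots$, the holder of position $b$ takes her favorite remaining item. Only $b-1$ items are gone at that point, so she receives at least $v_i(b)$, whatever the signs of the values. It therefore suffices to allocate the positions, which we again call items.

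*Round* $t$ consists of the positions $(t-1)n+1,\dots,tn$. Agent $i$ has a *drop* at $b$ if $v_i(b)>v_i(b+1)$, and this drop belongs to the round containing $b$. Each agent has at most $2K$ drops. If she has no drop in a range of consecutive rounds, her valuation is constant on that range.

For a set $X$ of items with $|X|$ divisible by $n$, let $\beta(v,X)$ be the maximum, over partitions of $X$ into $n$ bundles of *equal size*, of the least bundle value under $v$. Thus $\beta(v_i,\mathcal M)=\mathsf{MMS}_i$.

**High-level Approach.** We find a bounded set of *heavy* rounds such that few agents have a drop in any other round. The rounds near the heavy ones form the *core*, which we allocate using Theorem 2.4.

An agent whose drops all lie near heavy rounds loses nothing when the other rounds are dealt out evenly. Every other agent has a drop at a place where almost everyone is indifferent. We temporarily inflate her values just after that drop, and then make the inflation real through swaps.

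### 4.1 Boundedly many rounds

**Lemma 4.1.** *Fix $k_0$ and let $n$ be sufficiently large. Let $X$ be a set of $kn$ items with $1\le k\le k_0$, and let the valuations $v_i$ be $K$-bounded. In polynomial time we can give each agent $i$ exactly $k$ items of $X$, of total value at least $\beta(v_i,X)$.*

*Proof.* Add $2kK$ to every item value, which produces a goods instance $(u_i)$. Its shares $\mu_i$ are integers satisfying
$$2k^2K-kK\ \le\ 2k^2K+\beta(v_i,X)\ \le\ \mu_i\ \le\ 3k^2K .$$
Apply Theorem 2.4 with $\epsilon=1/(4k_0^2K)$. Each agent loses less than $1$, so by integrality she receives at least $\mu_i$.

Any $k-1$ items are worth at most $(k-1)(2k+1)K<2k^2K-kK$. So everyone receives at least $k$ items, and hence exactly $k$. Subtracting the shift proves the lemma. ∎

### 4.2 Removing a round

**Lemma 4.2.** *Let $v$ be $K$-bounded, and let $|X|$ be divisible by $n$. Some partition attaining $\beta(v,X)$ has the following property: for every value $\ell$, the numbers of items of value $\ell$ in any two bundles differ by less than $G$.*

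The proof is an exchange argument, given in Appendix A.

**Corollary 4.3.** *Suppose $X$ contains at least $Gn$ items of value $\ell$, and $Y$ consists of $n$ of them. Then $\beta(v,X\setminus Y)\ge\beta(v,X)-\ell$.*

*Proof.* In the partition of Lemma 4.2, some bundle has at least $G$ items of value $\ell$, so every bundle has at least one. Delete one such item from each bundle. Items of equal value are interchangeable. ∎

### 4.3 Heavy rounds, anchored agents and free agents

Let $a_t$ be the number of agents with a drop in round $t$, so that $\sum_ta_t\le2Kn$. List these numbers in non-increasing order as $a_{(1)},a_{(2)},\dots$, followed by zeros. Let $h\ge0$ be the least integer with
$$a_{(h+1)}\le\frac{n}{(2D+4)(2W+1)(h+2)} .$$
By the minimality of $h$,
$$\sum_{r=1}^{h}\frac1{r+1}\ \le\ 2K(2D+4)(2W+1).$$
Since the harmonic series diverges, $h$ is bounded by a function of $K$.

The *heavy* rounds are the $h$ rounds with the largest $a_t$, together with rounds $1$ and $R$. The *core* $C$ is the union of all rounds within distance $W$ of a heavy round. Put
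$$\bar k=(2W+1)(h+2),\qquad a=\frac{n}{(2D+4)\bar k}.$$
Then the core has $k\le\bar k$ rounds, and every round that is not heavy satisfies $a_t\le a$.

**Definition 4.4.** An agent is *free* if she has a drop in a round at distance more than $D+1$ from every heavy round. Otherwise she is *anchored*.

For each free agent $i$, fix one such drop $b_i$, and let $t_i$ be its round. Her *window* is
$$J_i=\{b_i+1,\dots,b_i+Dn\},$$
which lies within rounds $t_i,\dots,t_i+D$. Because rounds $1$ and $R$ are heavy, the rounds $t_i-D-1,\dots,t_i+D$ all exist, and none of them is heavy.

Define $v_i'$ by adding $1$ to $v_i$ on $J_i$. Since $b_i$ is a drop, $v'_i$ is still non-increasing and $K$-bounded. For an anchored agent, put $v_i'=v_i$ and $J_i=\emptyset$.

Let $A'$ be the following allocation. Allocate $C$ by Lemma 4.1, using the valuations $v'_i$. Then give each agent one arbitrary item from every round outside the core.

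**Lemma 4.5.** *Every agent $i$ satisfies $v_i'(A_i')\ge\mathsf{MMS}_i$.*

*Proof.* Suppose first that $i$ is anchored. Let $t$ be a round outside the core, and let $r$ be the nearest heavy round before it, so that $t-r>W$. All the rounds $r+D+2,\dots,t$ are at distance more than $D+1$ from every heavy round. Hence $v_i$ has a constant value $\ell_t$ on them. The first $G$ of these rounds, ending with round $r+W$, belong to the core.

So the core alone contains at least $Gn$ items of value $\ell_t$. Deleting the non-core rounds one at a time, and applying Corollary 4.3 each time, gives
$$\beta(v_i,C)\ \ge\ \mathsf{MMS}_i-\sum_{t\text{ outside the core}}\ell_t .$$
Agent $i$ receives at least $\beta(v_i,C)$ from the core and exactly $\ell_t$ from each other round $t$. This proves the claim for her.

Now suppose that $i$ is free. Let $\delta_t$ be the difference between the largest and smallest values of $v_i'$ in round $t$. Since $v'_i$ is non-increasing, $\sum_t\delta_t\le2K$.

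Any item of round $t$ is worth at least that round's average minus $\delta_t$. This bounds her value from the non-core rounds. It also bounds $\beta(v_i',C)$, by considering a partition in which every bundle has one item from each core round. Therefore
$$v_i'(A_i')\ \ge\ \frac{v_i'(\mathcal M)}n-2K\ =\ \frac{v_i(\mathcal M)}n+D-2K\ \ge\ \mathsf{MMS}_i .\qquad∎$$

### 4.4 Making the inflated values real

**Lemma 4.6.** *In polynomial time we can compute an allocation $A$ with $v_i(A_i)\ge v_i'(A_i')$ for every agent $i$.*

*Proof.* Call the items of $A_i'\cap J_i$ the *outgoing* items of agent $i$. She holds $k$ items of the core and one item of each other round. So she has at most $k+D+1\le2\bar k$ outgoing items.

Fix a round $t$ that equals $t_i$ for some free agent $i$. Let $U_t$ be the set of agents with a drop in one of the rounds $t-D-1,\dots,t+D$. None of these rounds is heavy, so $|U_t|\le(2D+2)a$. Each agent holds at most $\bar k$ items of round $t-1$. Hence at least
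$$n-(2D+2)a\bar k=2a\bar k$$
items of round $t-1$ are held by agents outside $U_t$.

At most $a$ free agents have $t_i=t$, and together they have at most $2a\bar k$ outgoing items. We can therefore pair these outgoing items with distinct *target* items in round $t-1$, each held by an agent outside $U_t$. Do this for every such $t$.

All the pairs are disjoint. Targets chosen for different values of $t$ lie in different rounds. Moreover, no target is an outgoing item. Indeed, if a target in round $t-1$ lay in the window of its holder $j$, then $t-1-D\le t_j\le t-1$, and $j$ would belong to $U_t$.

Now swap the two items of every pair. Consider a swap between a free agent $i$ with $t_i=t$ and the holder $j$ of the target.

- Both items lie in rounds $t-1,\dots,t+D$, where $j$ has no drop. So her value is unchanged.
- Agent $i$ gives up an item after position $b_i$ and receives one before it. So she gains at least $1$.

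Consequently,
$$v_i(A_i)\ \ge\ v_i(A_i')+|A_i'\cap J_i|\ =\ v_i'(A_i')$$
for every agent $i$. ∎

### 4.5 The algorithm

> **Algorithm 1.** MMS allocation of a $K$-bounded mixed manna with $n\ge n_0(K)$.
>
> 1. Pad the instance with zero-valued items and sort each agent's values.
> 2. Compute the heavy rounds and the core.
> 3. For every free agent, choose a window and form $v'_i$.
> 4. Allocate the core by Lemma 4.1, and deal out each remaining round one item per agent.
> 5. Perform the swaps of Lemma 4.6.
> 6. Convert positions back to items, and discard the padding.

*Proof of Theorem 1.2.* The number of core rounds is at most some $k_0$ that depends only on $K$. Let $n_0(K)$ be the threshold that Lemma 4.1 requires for this $k_0$. By Lemmas 4.5 and 4.6, Algorithm 1 gives every agent at least her maximin share. Each step takes polynomial time. ∎

*Proof of Corollary 1.3.* If $n\ge n_0(K)$, Algorithm 1 attains $\alpha=1$. Otherwise $n$ is bounded by a constant, and there are at most $(2Km+1)^n$ possible vectors of bundle values. Dynamic programming over the items lists the attainable vectors, each with an allocation attaining it. Doing this with $n$ copies of $v_i$ gives $\mathsf{MMS}_i$. Doing it with the actual agents then gives the best $\alpha$. ∎

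**Remark 4.7.** Shares are invariant under scaling, so each agent may use her own unit of value.

**Corollary 4.8** (real values). *Fix $\epsilon>0$ and let $n$ be sufficiently large. Given any mixed manna, let $\hat v_i$ be obtained by rounding agent $i$'s item values down to multiples of $\epsilon\max_{j}|v_i(j)|$. An MMS allocation for $(\hat v_i)$ exists and can be computed in polynomial time.*

*Proof.* After scaling, the rounded instance is $\lceil1/\epsilon\rceil$-bounded. Apply Theorem 1.2. ∎

## A Missing Proofs

*Proof of Lemma 4.2.* Describe a bundle by the vector that counts its items of each of the $2K+1$ possible values. Among the equal-size partitions attaining $\beta(v,X)$, choose one that minimizes the sum of the squared Euclidean norms of these vectors.

Take two bundles with vectors $x$ and $y$, where the value of $x$ exceeds that of $y$ by $\Delta\ge0$. After cancelling items of equal value, $L=\|x-y\|_1/2$ items remain on each side. It suffices to show that $L<G$.

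Pair the remaining items arbitrarily. The *difference* of a pair is the value of its $x$-item minus the value of its $y$-item. Differences are integers in $[-2K,2K]$, and they sum to $\Delta$. Call a non-empty set of pairs *safe* if its differences sum to a number in $[0,\Delta]$. Exchanging the items of a safe set preserves the bundle sizes and does not decrease the smaller of the two bundle values.

Suppose that $L\ge G$. We claim that there are $2K+2$ disjoint safe sets.

*Case 1: $\Delta\ge2K$.* Every single pair with non-negative difference is safe. If there are $L_+$ such pairs, then $2KL_+\ge L-L_+$, because the differences have non-negative sum. Hence $L_+\ge L/(2K+1)\ge2K+2$.

*Case 2: $\Delta<2K$.* Order the pairs greedily. Take a non-negative difference when the current partial sum is at most zero, and a negative difference otherwise. If the required kind runs out, the remaining partial sums move monotonically to $\Delta$. So all $L+1$ partial sums lie in $[-2K,2K]$. Since $L+1>(4K+1)(2K+2)$, some value occurs at least $2K+3$ times. The segments between consecutive occurrences are $2K+2$ disjoint sets with sum zero. This proves the claim.

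There are only $2K+1$ item values, so two of these safe sets contain $x$-items of the same value $\ell$. Exchange the items of one of the two sets. This replaces $x$ and $y$ by $x-z$ and $y+z$ for some vector $z$.

In every coordinate, each of $z$ and $x-y-z$ is either zero or has the sign of $x-y$. Both are positive in coordinate $\ell$. The sum of squared norms therefore changes by
$$-2\,z\cdot(x-y-z)<0 ,$$
which contradicts the choice of the partition. ∎

## B Detailed Related Work

**MMS for goods and chores.** The best published guarantees that hold for every $n$ are $7/9$ for goods [HZ26] and cost ratio $13/11$ for chores [HS23]. The optimal ratio tends to $1$ as $n$ grows [LLTWZ26, FG26a]. However, the loss can be $\Omega(1/\log n)$ [FG26b], which improves an earlier bound of [EG26]. So exact MMS allocations can fail to exist for arbitrarily large $n$, and some restriction on the values is necessary in Theorem 1.2.

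**Restricted values.** Exact MMS allocations were known to exist for particular small sets of values. These include two item values [Fei22] and mixed manna with values in $\{-1,0,c\}$ [CVZ23]. Those results hold for every $n$. Theorem 1.2 covers every finite integer scale, at the price of requiring many agents.

**MMS with efficiency.** Besides [KMT21], polynomial-time MMS+PO algorithms are known for structured classes, such as factored bivalued and weakly lexicographic valuations [EPS22]. For every mixed manna, one can efficiently find a PO allocation that is proportional up to one item [AMS20]. On $K$-bounded instances, this gives each agent at least $\mathsf{MMS}_i-K$. Theorem 1.1 shows that this loss cannot be removed in polynomial time unless P = NP.

Finding a PO allocation that improves on a prescribed endowment is known to be hard [ABLLM16]. There the input dictates the utilities to be preserved. In our problem only the maximin shares must be met.

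**Techniques.** Using one agent per triple, with large items that occupy the unmatched agents, goes back to Lenstra, Shmoys and Tardos [LST90]. The coins, and their use to dominate every inefficient fair allocation, are what our reduction adds to that gadget. Lemma 4.2 is a standard kind of proximity argument for integer programs, and its convex potential is in the spirit of Eisenbrand and Shmonin [ES06].
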